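\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{Disjoint paths between adjacent vertices\\ in digraphs of large out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For distinct vertices $x,y$ of a digraph, let $\lambda(x,y)$ and $\kappa(x,y)$ be the maximum numbers of arc-disjoint and of openly disjoint directed paths from $x$ to $y$. By a theorem of Mader from 1973, every graph of minimum degree $r\ge 1$ has an edge whose ends are joined by $r$ openly disjoint paths. In 1985, Mader showed that this fails for digraphs of minimum out-degree $r$. He conjectured that it remains true for arc-disjoint paths, i.e., that every such digraph has an arc $(x,y)$ with $\lambda(x,y)\ge r$.

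Our first main result proves this conjecture asymptotically: for $r\ge 2$ there is always an arc with $\lambda(x,y)\ge r+1-2\sqrt{r-1}$. We do not obtain the exact bound $r$.

Our second main result, proved by the same method, is that minimum out-degree $4k$ forces an arc $(x,y)$ with $\kappa(x,y)>k$. We complement it with digraphs of minimum out-degree at least $\lfloor 3k/2\rfloor-2$ in which $\kappa(x,y)\le k$ for all pairs of vertices. This raises the ratio $12/11$ in Mader's examples to $3/2-o(1)$.
\end{abstract}

\section{Introduction}
A graph of large minimum degree need not be highly connected, but it always contains two vertices which are highly connected to each other. They can even be chosen adjacent. Recall that distinct paths from $x$ to $y$ are \emph{openly disjoint} if no two of them share a vertex other than $x$ and $y$.

\begin{theorem}[Mader 1973,~\cite{mader73}]\label{thm:undirected}
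Let $r\in\mathbb N$. Every graph of minimum degree at least $r$ has an edge $xy$ such that $x$ and $y$ are joined by $r$ openly disjoint paths.
\end{theorem}

This paper is about the extent to which Theorem~\ref{thm:undirected} holds for digraphs. Given distinct vertices $x,y$ of a digraph $D$, we write $\kappa_D(x,y)$ for the maximum number of openly disjoint directed paths from $x$ to $y$, and $\lambda_D(x,y)$ for the maximum number of arc-disjoint ones. An arc $(x,y)$ counts as one of these paths. Thus $\kappa_D(x,y)\le\lambda_D(x,y)\le d_D^+(x)$.

The most direct analogues of Theorem~\ref{thm:undirected} are false. In 1981, Hamidoune conjectured that minimum out- and in-degree $r$ force an arc $(x,y)$ with $r$ openly disjoint paths leading back from $y$ to $x$. Thomassen~\cite{thomassen} refuted this by showing that no degree bound forces even three such paths (see~\cite[Sections 5 and 6.5]{sullivan}). For paths in the direction of the arc, the analogue fails even if we drop the requirement that $x$ and $y$ be adjacent.

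\begin{theorem}[Mader 1985,~\cite{mader85}]\label{thm:maderexample}
For every $m\in\mathbb N$ there is a digraph $D$ with minimum out-degree $\delta^+(D)=12m$ such that $\kappa_D(x,y)\le 11m$ for all distinct vertices $x,y$.
\end{theorem}

In the same paper, Mader showed that arc-disjoint paths behave much better.

\begin{theorem}[Mader 1985,~\cite{mader85}]\label{thm:maderarc}
Let $r\in\mathbb N$. Every digraph $D$ with $\delta^+(D)\ge r$ has distinct vertices $x,y$ with $\lambda_D(x,y)\ge r-1$.
\end{theorem}

He conjectured that $r-1$ can be replaced by $r$ and that, as in Theorem~\ref{thm:undirected}, the two vertices can be chosen adjacent.

\begin{conjecture}[Mader, cf.~{\cite[Section 6.5]{sullivan}}]\label{con:mader}
Let $r\in\mathbb N$. Every digraph $D$ with $\delta^+(D)\ge r$ has an arc $(x,y)$ with $\lambda_D(x,y)\ge r$.
\end{conjecture}

Theorem~\ref{thm:maderarc} does not guarantee an adjacent pair. Nor does Lochet's theorem~\cite{lochet} that large minimum out-degree forces an immersion of a large transitive tournament. Indeed, we are not aware of any published lower bound towards Conjecture~\ref{con:mader} that tends to infinity with $r$. Our first main result establishes the conjecture up to a term of lower order.

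\begin{theorem}\label{thm:main}
Let $r\ge 2$ be an integer. Every digraph $D$ with $\delta^+(D)\ge r$ has an arc $(x,y)$ with
$$\lambda_D(x,y)\ge r+1-2\sqrt{r-1}.$$
\end{theorem}

The bound is asymptotically best possible, since $\lambda_D(x,y)\le r$ whenever all out-degrees equal $r$. It falls short of the conjectured value by less than $2\sqrt r$, and we leave the exact statement open.

Our digraphs have no parallel arcs. This assumption is needed even for the leading term in Theorem~\ref{thm:main}.

\begin{remark}\label{rem:multi}
For every $m\in\mathbb N$ there is a directed multigraph of minimum out-degree $3m$ in which $\lambda(x,y)\le 2m+1$ for all distinct vertices $x,y$.
\end{remark}
\begin{proof}
Take vertices $w$ and $u_i,v_i$ for $1\le i\le 3m$. For each $i$, add one arc from $w$ to $u_i$, add $2m$ arcs in each direction between $u_i$ and $v_i$, and add $m$ arcs from each of $u_i,v_i$ to $w$. All out-degrees equal $3m$. Every vertex other than $w$ has in-degree at most $2m+1$, and only $2m$ arcs leave each set $\{u_i,v_i\}$.
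\end{proof}

We now return to openly disjoint paths. Ten years after Theorem~\ref{thm:maderexample}, Mader~\cite{mader95} proved that sufficiently large minimum out-degree forces two vertices $x,y$ with $\kappa_D(x,y)>k$. His degree bound is polynomial but not linear in $k$ (cf.~\cite[Theorem 5.3]{sullivan}), and the pair is again not required to be adjacent. K\"uhn, Osthus and Young~\cite{koy} found subdivisions of large complete digraphs, under the stronger assumption that the out-degree is large compared with the number of vertices. Our second main result gives a linear bound and an adjacent pair, with no assumption on the order.

\begin{theorem}\label{thm:main2}
Let $k\in\mathbb N$. Every digraph $D$ with $\delta^+(D)\ge 4k$ has an arc $(x,y)$ with $\kappa_D(x,y)\ge k+1$.
\end{theorem}

By Theorem~\ref{thm:maderexample}, the constant $4$ cannot be lowered below $12/11$. We show that it cannot be lowered below $3/2$, even if non-adjacent pairs are allowed.

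\begin{proposition}\label{prop:upper}
For every integer $k\ge 2$ there is a digraph $D$ with $\delta^+(D)\ge\lfloor 3k/2\rfloor-2$ such that $\kappa_D(u,v)\le k$ for all distinct vertices $u,v$.
\end{proposition}

\textbf{Organization and proof overview.} Section~\ref{sec:aux} contains the two lemmas on random walks on which both theorems rest. Theorems~\ref{thm:main} and~\ref{thm:main2} and Proposition~\ref{prop:upper} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conc} records what remains open.

The main difficulty is to choose the arc $(x,y)$, and we let a random walk make this choice. Run the simple random walk on $D$, stopping it before each step with probability $1-t$. Let $z$ be the largest probability with which the walk started at some vertex reaches some other given vertex. As $t$ increases from $0$ to $1$, the value $z$ moves continuously from $0$ to $1$, so we may prescribe it. For $0<t<1$, any pair attaining the maximum is an arc $(x,y)$.

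We then apply Menger's theorem to this arc. Every walk from $x$ to $y$ crosses a minimum cut. Since $z$ is maximal, each arc of the cut other than $(x,y)$ is used by a successful walk with probability at most about $z/r$, provided $z$ is small. The arc $(x,y)$ itself accounts for about $1/r$. So if $1/r\ll z\ll 1$, the cut must have almost $r$ arcs. Similarly, a vertex of a separator accounts for at most $z^2$, and taking $z$ of order $1/r$ gives Theorem~\ref{thm:main2}.

Both steps have precedents in statistical mechanics. Bounding a connection probability by a sum of products over a separating set goes back to Hammersley~\cite{hammersley} and Simon~\cite{simon}. Using continuity to contradict a forbidden range of values is the bootstrap argument familiar from the lace expansion, see Slade~\cite{slade}. We need no results from these papers.

\medskip

\textbf{Notation and Terminology.} We write $\mathbb N=\{1,2,\ldots\}$. Digraphs are finite and non-empty. Except in Remark~\ref{rem:multi}, they have no loops or parallel arcs, but two opposite arcs are allowed. The vertex-set and arc-set of $D$ are $V(D)$ and $A(D)$. We write $N_D^+(v)$ and $d_D^+(v)$ for the out-neighborhood and out-degree of $v$, and call $D$ \emph{$r$-out-regular} if all out-degrees equal $r$.

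All paths and walks are directed. A walk may repeat vertices and arcs, and its \emph{length} is its number of arcs, counted with repetitions. A \emph{first-passage walk} from $x$ to $y$ is a walk from $x$ to $y$ on which $y$ occurs only as the last vertex. In particular, the only first-passage walk from $y$ to $y$ is the one of length $0$.

\section{Auxiliary results}\label{sec:aux}
We use the following two forms of Menger's theorem (see, e.g.,~\cite{bjg}). The second follows by applying the usual vertex version after deleting the arc $(x,y)$.

\begin{lemma}[Menger's theorem]\label{lem:menger}
Let $(x,y)$ be an arc of a digraph $D$.
\begin{enumerate}[(i)]
\item There is a set $F\subseteq A(D)$ with $|F|=\lambda_D(x,y)$ such that every walk from $x$ to $y$ uses an arc of $F$. In particular, $(x,y)\in F$.
\item There is a set $S\subseteq V(D)\setminus\{x,y\}$ with $|S|=\kappa_D(x,y)-1$ such that every walk from $x$ to $y$ uses the arc $(x,y)$ or visits a vertex of $S$.
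\end{enumerate}
\end{lemma}

It is convenient to express the hitting probabilities from the overview as sums over walks.

\begin{definition}
Let $r\in\mathbb N$, let $D$ be an $r$-out-regular digraph, and let $t\in[0,1]$. The \emph{weight} of a walk of length $\ell$ is $(t/r)^\ell$, where $0^0=1$. For $x,y\in V(D)$, let $h_t(x,y)$ be the total weight of all first-passage walks from $x$ to $y$.
\end{definition}

Note that $h_t(y,y)=1$, and that weights multiply when walks are concatenated.

\begin{observation}\label{obs:basic}
Let $r\in\mathbb N$ and let $D$ be an $r$-out-regular digraph.
\begin{enumerate}[(i)]
\item For all distinct $x,y$, the function $t\mapsto h_t(x,y)$ is continuous on $[0,1]$, takes values in $[0,1]$ and vanishes at $t=0$.
\item For all distinct $x,y$ and all $t\in[0,1]$, we have $h_t(x,y)=\frac tr\sum_{v\in N_D^+(x)}h_t(v,y)$.
\item There are distinct $x,y$ with $h_1(x,y)=1$.
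\end{enumerate}
\end{observation}
\begin{proof}
Consider the random walk which starts at $x$ and repeatedly moves to a uniformly chosen out-neighbor. Let $p_\ell$ be the probability that it first visits $y$ at step $\ell$. For $x\ne y$ we have $h_t(x,y)=\sum_{\ell\ge1}p_\ell t^\ell$. The coefficients are non-negative and sum to at most $1$. The series therefore converges uniformly on $[0,1]$, and (i) follows.

Part (ii) follows by grouping the first-passage walks according to their first arc.

For (iii), take a strongly connected component which no arc leaves. It contains two distinct vertices $x,y$, because $r\ge1$ and there are no loops. On this component the random walk is a finite irreducible Markov chain, so it gets from $x$ to $y$ with probability $1$.
\end{proof}

The first key lemma selects the arc.

\begin{lemma}\label{lem:choice}
Let $r\in\mathbb N$, let $D$ be an $r$-out-regular digraph, and let $0<z<1$. Then there are $t\in(0,1)$ and an arc $(x,y)\in A(D)$ such that $h_t(x,y)=z$ and
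\begin{equation}\label{eq:max}
h_t(u,v)\le z\qquad\text{for all distinct }u,v\in V(D).
\end{equation}
\end{lemma}
\begin{proof}
Let $M(t)$ be the maximum of $h_t(u,v)$ over all pairs of distinct vertices. By Observation~\ref{obs:basic}(i) and (iii), $M$ is continuous on $[0,1]$, with $M(0)=0$ and $M(1)=1$. Choose $t\in(0,1)$ with $M(t)=z$. Then~\eqref{eq:max} holds, and there are distinct $x,y$ with $h_t(x,y)=z$.

If $y\notin N_D^+(x)$, then Observation~\ref{obs:basic}(ii) and~\eqref{eq:max} give
$$z=\frac tr\sum_{v\in N_D^+(x)}h_t(v,y)\le tz<z,$$
which is impossible. Hence $(x,y)$ is an arc.
\end{proof}

The second key lemma bounds the weight that a single vertex or arc can carry.

\begin{lemma}\label{lem:load}
Let $r\in\mathbb N$, let $D$ be an $r$-out-regular digraph, and let $t,z\in(0,1)$ satisfy~\eqref{eq:max}. Let $x,y$ be distinct vertices, and let $\mathcal W$ be the set of first-passage walks from $x$ to $y$.
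\begin{enumerate}[(i)]
\item For every $s\in V(D)\setminus\{x,y\}$, the walks in $\mathcal W$ which visit $s$ have total weight at most $z^2$.
\item For every $(u,v)\in A(D)$, the walks in $\mathcal W$ which use $(u,v)$ have total weight at most
$$\frac{h_t(x,u)\,h_t(v,y)}{r-(r-1)z}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cut the walk at its first visit to $s$. This gives a first-passage walk from $x$ to $s$ and one from $s$ to $y$, and the two together determine the original walk. The total weight is thus at most $h_t(x,s)h_t(s,y)\le z^2$.

(ii) Call a walk an \emph{excursion} if it consists of an arc $(u,w)$ with $w\neq v$, followed by a first-passage walk from $w$ to $u$. There are $r-1$ choices for $w$, all different from $u$. By~\eqref{eq:max}, the total weight $\rho$ of all excursions satisfies
$$\rho=\frac tr\sum_{w\in N_D^+(u)\setminus\{v\}}h_t(w,u)\le\frac{(r-1)z}{r}<1.$$

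Now take a walk in $\mathcal W$ which uses $(u,v)$. Cut it at each visit to $u$ before the first traversal of $(u,v)$, and once more immediately after this traversal. The resulting pieces are, in order,
\begin{itemize}
\item a first-passage walk from $x$ to $u$, of length $0$ if $u=x$;
\item some number $j\ge0$ of excursions;
\item the arc $(u,v)$;
\item a first-passage walk from $v$ to $y$, of length $0$ if $v=y$.
\end{itemize}
Again the pieces determine the walk. Summing over all possible pieces, we see that the total weight is at most
$$h_t(x,u)\cdot\Big(\sum_{j\ge0}\rho^j\Big)\cdot\frac tr\cdot h_t(v,y)
\le\frac{h_t(x,u)\,h_t(v,y)}{r(1-\rho)}
\le\frac{h_t(x,u)\,h_t(v,y)}{r-(r-1)z},$$
as claimed.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main}, Theorem~\ref{thm:main2} and Proposition~\ref{prop:upper}}\label{sec:proof}
Deleting arcs does not increase $\lambda_D(x,y)$ or $\kappa_D(x,y)$. In both theorems we may therefore pass to an out-regular spanning subdigraph.

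\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=2$ the claimed bound is $1$, which every arc satisfies. So let $r\ge3$, and assume that $D$ is $r$-out-regular. Set $z:=1/\sqrt{r-1}\in(0,1)$, and let $t$ and $(x,y)$ be given by Lemma~\ref{lem:choice}. Write $k:=\lambda_D(x,y)$, and let $F$ be the set of $k$ arcs from Lemma~\ref{lem:menger}(i).

The first-passage walks from $x$ to $y$ have total weight $z$, and each of them uses an arc of $F$. Lemma~\ref{lem:load}(ii) therefore gives
$$z\le\frac{1}{r-(r-1)z}\sum_{(u,v)\in F}h_t(x,u)\,h_t(v,y).$$
The arc $(x,y)\in F$ contributes $1$ to the sum. As $D$ has no parallel arcs, each of the other $k-1$ arcs $(u,v)\in F$ has $u\ne x$ or $v\ne y$. One of its two factors is then at most $z$ by~\eqref{eq:max}, and the other is at most $1$. Hence
$$z\big(r-(r-1)z\big)\le 1+(k-1)z.$$
Dividing by $z$ and rearranging, we obtain
$$k\ge r+1-(r-1)z-\frac1z=r+1-2\sqrt{r-1},$$
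which proves the theorem.
\end{proof}

For openly disjoint paths we use a much smaller value of $z$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $r:=4k$, and assume that $D$ is $r$-out-regular. Set $z:=\frac1{2k}$, and let $t$ and $(x,y)$ be given by Lemma~\ref{lem:choice}.

Suppose that $\kappa_D(x,y)\le k$. By Lemma~\ref{lem:menger}(ii), there is a set $S\subseteq V(D)\setminus\{x,y\}$ of at most $k-1$ vertices such that every walk from $x$ to $y$ uses $(x,y)$ or visits $S$. Applying Lemma~\ref{lem:load}(ii) to $(x,y)$ and Lemma~\ref{lem:load}(i) to each vertex of $S$, we find that
$$z\le\frac1{r-(r-1)z}+(k-1)z^2.$$
Here $z-(k-1)z^2=\frac{k+1}{4k^2}$ and $r-(r-1)z=4k-2+\frac1{2k}$. It follows that
$$4k^2\ge(k+1)\Big(4k-2+\frac1{2k}\Big)>4k^2+2k-2\ge4k^2.$$
This contradiction shows that $\kappa_D(x,y)\ge k+1$.
\end{proof}

It remains to give the construction. Its skeleton is a rooted tree with arcs pointing back to ancestors, a standard device in the spirit of Thomassen's examples~\cite{thomassen}. We attach a complete digraph to every node, and let the number of arcs it sends to an ancestor depend on the depth of that ancestor.

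\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $T$ be the rooted tree whose root has depth $0$ and in which every node of depth $d\in\{0,\ldots,k\}$ has exactly $k-d$ children. The \emph{exits} of a node $x$ of depth $d$ are its $d$ proper ancestors and its $k-d$ children. We list them as $y_0(x),\ldots,y_{k-1}(x)$, where $y_i(x)$ is the ancestor of depth $i$ for $i<d$, and the children follow in any order.

For each node $x$, take a set $Q_x$ of $k$ new vertices and put $B_x:=Q_x\cup\{x\}$. The vertex-set of $D$ is the disjoint union of the sets $B_x$. For each node $x$ we add
\begin{itemize}
\item all arcs $(u,v)$ with $u\in B_x$, $v\in Q_x$ and $u\ne v$;
\item exactly $i$ arcs from $B_x$ to $y_i(x)$, for each $i\in\{0,\ldots,k-1\}$.
\end{itemize}
To choose the tails of the $\binom k2$ arcs of the second kind, sort them by their heads and assign tails by running cyclically through the $k+1$ vertices of $B_x$. At most $k-1$ of these arcs share a head, so no parallel arcs arise. Since $(k+1)(k-2)\le k(k-1)$, every vertex of $B_x$ is the tail of at least $\lfloor(k-2)/2\rfloor$ of them. Therefore
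$$\delta^+(D)\ge k-1+\Big\lfloor\frac{k-2}2\Big\rfloor=\Big\lfloor\frac{3k}2\Big\rfloor-2.$$

For a node $y$, let $W_y$ be the union of $B_y$ and the sets $B_w$ over all descendants $w$ of $y$. The definition of $D$ gives the following three facts.
\begin{enumerate}[(a)]
\item Every arc leaving $B_x$ ends at an exit of $x$, and no arc goes from $Q_x$ to $x$.
\item Every arc entering $B_x$ ends at $x$.
\item If $y$ has parent $p$, then every arc entering $W_y$ goes from $B_p$ to $y$.
\end{enumerate}

Let $u,v$ be distinct vertices, say $u\in B_x$, and let $\mathcal P$ be a family of openly disjoint paths from $u$ to $v$. These paths are in particular arc-disjoint. We have to show that $|\mathcal P|\le k$. If $v$ is not a node of $T$, then it has in-degree $k$ and we are done. Otherwise there are three cases.

\emph{Case 1: $v$ is not an exit of $x$.} This includes the possibility $v=x$. By (a), every path in $\mathcal P$ leaves $B_x$ and has one of the $k$ exits of $x$ as an inner vertex. Hence $|\mathcal P|\le k$.

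\emph{Case 2: $v$ is a child of $x$.} Then $u\notin W_v$. By (c), every path in $\mathcal P$ uses one of the at most $k-1$ arcs from $B_x$ to $v$. Hence $|\mathcal P|\le k-1$.

\emph{Case 3: $v$ is a proper ancestor of $x$.} Let $j$ be the depth of $v$, so that $v=y_j(x)$. Say that a path in $\mathcal P$ has \emph{type $i$} if its first arc leaving $B_x$ ends at $y_i(x)$. There are at most $j$ paths of type $j$, because only $j$ arcs go from $B_x$ to $v$. For each $i>j$ there is at most one path of type $i$, because $y_i(x)$ is an inner vertex of such a path.

Finally, consider a path of type $i<j$, and let $p:=y_{j-1}(x)$ be the parent of $v$. Since $y_i(x)\notin W_v$, fact (c) shows that the subpath from $y_i(x)$ to $v$ visits $B_p$. The vertex $y_i(x)$ either equals $p$ or lies outside $B_p$, so by (b) this subpath contains $p$. As $p\notin\{u,v\}$, at most one path in $\mathcal P$ has type less than $j$. Altogether,
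$$|\mathcal P|\le j+(k-1-j)+1=k,$$
which completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}
Let $\lambda_r$ be the largest integer such that every digraph $D$ with $\delta^+(D)\ge r$ has an arc $(x,y)$ with $\lambda_D(x,y)\ge\lambda_r$. Define $\kappa_r$ in the same way for openly disjoint paths. In these terms, our results read as follows.

\begin{corollary}
For every integer $r\ge2$, we have
$$r+1-2\sqrt{r-1}\le\lambda_r\le r
\qquad\text{and}\qquad
\Big\lfloor\frac r4\Big\rfloor+1\le\kappa_r\le\Big\lceil\frac{2(r+2)}3\Big\rceil.$$
In particular, $\lim_{r\to\infty}\lambda_r/r=1$ and $\kappa_r=\Theta(r)$.
\end{corollary}
\begin{proof}
The lower bounds follow from Theorems~\ref{thm:main} and~\ref{thm:main2}, the second being trivial for $r<4$. Any $r$-out-regular digraph shows that $\lambda_r\le r$. For the last inequality, apply Proposition~\ref{prop:upper} with $k=\lceil2(r+2)/3\rceil$.
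\end{proof}

Conjecture~\ref{con:mader} asserts that $\lambda_r=r$. A natural next step would be to show that $r-\lambda_r$ is bounded. For openly disjoint paths, we do not know the leading constant.

\begin{problem}
Is $\kappa_r=\left(\frac23+o(1)\right)r$?
\end{problem}

\begin{thebibliography}{11}

\bibitem{bjg}
J.~Bang-Jensen and G.~Gutin.
\newblock \emph{Digraphs: Theory, Algorithms and Applications}.
\newblock Springer, London, second edition, 2009.

\bibitem{hammersley}
J.~M. Hammersley.
\newblock Percolation processes: lower bounds for the critical probability.
\newblock \emph{Ann. Math. Statist.}, 28:790--795, 1957.

\bibitem{koy}
D.~K\"uhn, D.~Osthus, and A.~Young.
\newblock A note on complete subdivisions in digraphs of large outdegree.
\newblock \emph{J. Graph Theory}, 57:1--6, 2008.

\bibitem{lochet}
W.~Lochet.
\newblock Immersion of transitive tournaments in digraphs with large minimum outdegree.
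\newblock \emph{J. Combin. Theory Ser. B}, 134:350--353, 2019.

\bibitem{mader73}
W.~Mader.
\newblock Grad und lokaler Zusammenhang in endlichen Graphen.
\newblock \emph{Math. Ann.}, 205:9--11, 1973.

\bibitem{mader85}
W.~Mader.
\newblock Degree and local connectivity in digraphs.
\newblock \emph{Combinatorica}, 5:161--165, 1985.

\bibitem{mader95}
W.~Mader.
\newblock Existence of vertices of local connectivity $k$ in digraphs of large outdegree.
\newblock \emph{Combinatorica}, 15:533--539, 1995.

\bibitem{simon}
B.~Simon.
\newblock Correlation inequalities and the decay of correlations in ferromagnets.
\newblock \emph{Comm. Math. Phys.}, 77:111--126, 1980.

\bibitem{slade}
G.~Slade.
\newblock The diffusion of self-avoiding random walk in high dimensions.
\newblock \emph{Comm. Math. Phys.}, 110:661--683, 1987.

\bibitem{sullivan}
B.~D. Sullivan.
\newblock A summary of problems and results related to the Caccetta--H\"aggkvist conjecture.
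\newblock arXiv:math/0605646, 2006.

\bibitem{thomassen}
C.~Thomassen.
\newblock Even cycles in directed graphs.
\newblock \emph{European J. Combin.}, 6:85--89, 1985.

\end{thebibliography}

\end{document}
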